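# Triangulated persistence Fukaya categories as limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biran, Cornea and Zhang proved that the derived Fukaya category of a finite family of exact Lagrangians has a triangulated persistence refinement, unique up to equivalence, and used it to construct metrics on Lagrangians. We give a short proof. When the Hamiltonian terms in Seidel's construction are scaled to zero, the structure constants over $\mathbb Z_2$ converge along a subsequence, and the limit preserves action exactly. Neither cluster moduli spaces nor Hochschild cohomology are needed. Each constant in the metric estimates improves by a factor of two.

## 1. Introduction

The Floer complex of two exact Lagrangians is filtered by action. The higher operations of the Fukaya category involve Hamiltonian perturbations, and they respect this filtration only up to errors [BCS]. Biran, Cornea and Zhang removed these errors for a finite family of Lagrangians. They obtained a *triangulated persistence category* (TPC) refining the derived Fukaya category, and from it a class of fragmentation metrics. This is Theorem 2 in the introduction of [BCZ], whose full form is [BCZ, Theorems 3.1 and 3.4]. We reprove it using only the moduli spaces of Seidel's book [Se].

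### 1.1. Main statements

Let $(X,\omega=d\lambda)$ be a Liouville manifold of dimension $2n$. As in [BCZ], coefficients are in $\mathbb Z_2$. A *marked Lagrangian* $L$ is a closed connected exact Lagrangian $\bar L$ with a primitive $h_L$ of $\lambda|_{\bar L}$ and a grading, by $\mathbb Z$ or by $\mathbb Z_2$. The shift $\Sigma^r$ adds $r$ to $h_L$, and $T$ translates the grading.

Fix a family $\mathcal X$ of marked Lagrangians, invariant under shifts and translations. Assume that the underlying family $\bar{\mathcal X}$ is finite and pairwise transverse. We write $D\mathcal Fuk$ for the triangulated envelope of the Yoneda modules over Seidel's Fukaya category.

**Theorem 1.1.** *There is a TPC $\mathcal C\mathcal Fuk(\mathcal X)$, made of filtered modules over a filtered $A_\infty$-category with object set $\mathcal X$, which is independent of all choices up to TPC equivalence. Moreover:*

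1. *For $L,L'\in\mathcal X$, the morphisms from $L$ to $L'$ form the persistence module $HF^0(L,L')$. At level $\infty$ this identification is canonical.*
2. *$\mathcal C\mathcal Fuk(\mathcal X)_\infty$ is triangulated equivalent to $D\mathcal Fuk(\mathcal X)$.*
3. *Suppose that $\mathcal X$ generates $D\mathcal Fuk(X)$ and that $N$ is transverse to $\bar{\mathcal X}$. Then the Yoneda module of $N$, restricted to $\mathcal X$, is quasi-isomorphic to an object of $\mathcal C\mathcal Fuk(\mathcal X)$.*

The second statement involves three measurements. Let $B(R)\subset\mathbb C^n$ be the closed ball of radius $R$, and let $A\subset X$.

- $\delta(L;A)$ is the supremum of $\pi R^2$ over symplectic embeddings $B(R)\to X\setminus A$ that pull $\bar L$ back to $\mathbb R^n\cap B(R)$.
- $\delta^\cap(N,L';A)$ is the supremum of $\pi R^2$ over systems of disjoint symplectic embeddings $B(R)\to X\setminus A$, one centred at each point of $\bar N\cap\bar L'$, that pull $\bar N$ and $\bar L'$ back to $\mathbb R^n$ and $i\mathbb R^n$.
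- If $L,L'$ are Hamiltonian isotopic as $\mathbb Z$-graded Lagrangians, then $\sigma(L,L')=\sigma(o_{L,L'})-\sigma(pt_{L,L'})$. Here $o,pt\in HF(L,L')$ are the fundamental and point classes, and $\sigma$ of a class is the least action of a representative. Otherwise $\sigma(L,L')=\infty$.

An empty supremum is $0$. Let $\mathcal F\subset\mathcal X$ be invariant under shifts and translations, and let $|\mathcal F|\subset X$ be the union of its members. We denote by $D^{\mathcal F}$ the shift-invariant fragmentation distance, recalled in §2.3.

**Theorem 1.2.** *$D^{\mathcal F}$ is a pseudo-metric on $\mathcal X$, independent of all choices. For $L,L',N\in\mathcal X$:*

1. *$D^{\mathcal F}(L,L')\le 2\sigma(L,L')$.*
2. *$D^{\mathcal F}(L,L')\ge\frac14\,\delta(L;\bar L'\cup|\mathcal F|)$.*
3. *If $D^{\mathcal F}(L,L')<\frac18\,\delta^\cap(N,L';|\mathcal F|)$, then $\#(\bar L\cap\bar N)\ge\#(\bar L'\cap\bar N)$.*
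4. *$D^{\mathcal F}$ is finite if $\mathcal F$ generates $D\mathcal Fuk(\mathcal X)$, and in particular if it generates $D\mathcal Fuk(X)$.*

*Let $\mathcal F'\subset\mathcal X$ be a second such family, disjoint from $\mathcal F$; for instance, a generic Hamiltonian deformation of $\mathcal F$. Then $\max\{D^{\mathcal F},D^{\mathcal F'}\}(L,L')=0$ implies $\bar L=\bar L'$. Thus, once a grading of each member is fixed, this maximum is a metric on $\bar{\mathcal X}$.*

The constants in [BCZ] are $4$, $\frac18$ and $\frac1{16}$, and triple intersections are excluded there.

### 1.2. The method and earlier work

For each fixed $d$, the error in $\mu_d$ tends to zero with the perturbation [BCS, §3]. The difficulty, identified in [BCZ, §3.3], is to treat all $d$ at once. It is met there by passing to clusters of polygons and Morse trees, and by balancing curvature against monotonicity estimates. Invariance then goes through coherent systems and persistence Hochschild cohomology.

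Ambrosioni [Am] extends the cluster construction to arbitrary families, with comparison functors that shift the filtration; see also [ABC]. Fukaya [Fu] studies limits of filtered categories in the Kuranishi setting. An approach by localization, due to Kuwagaki, Petr and Shende, is announced in [GVZ].

We do not attempt to make any single choice of perturbation work. Each $\mu_d$ ranges over a finite set, so a diagonal subsequence converges, and its limit has no error in any order. This use of a finite ground field comes from Fukaya, Oh, Ohta and Ono, who pass in this way from $A_{n,K}$-equivalences to $A_\infty$-equivalences ([FOOO1, §7.2.11], [FOOO2, Lemma 13.10]). We have not seen it applied to action filtrations.

For invariance we use Seidel's doubling of objects [Se, (10a)] and restriction of modules. The algebra of §§2.1–2.2 adapts [Se, Chapter I]; a weakly filtered Yoneda lemma is in [BCS]. The metric estimates follow the plan of [BCS] and [BCZ], which goes back to [BaC] for balls and to [KS] for the spectral bound.

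**Remark 1.3.** (a) Theorem 1.1, like [BCZ, Theorem 3.1], is an existence statement. We do not compare our category with the cluster model.

(b) Our units are homological. The Yoneda modules give a strictly unital filtered dg model if one is wanted.

(c) No result of [BCZ] is used. In particular, the one consequence of their abstract theorem on triangular weights that is needed here is proved directly, in Lemma 2.5.

## 2. Filtered modules and fragmentation

### 2.1. The TPC of a filtered $A_\infty$-category

Filtrations are increasing, exhaustive and indexed by $\mathbb R$. A map *has level $r$* if it raises filtration by at most $r$. It is *filtered* if it has level $0$. We write $\simeq$ for homotopy through filtered maps.

Let $\mathcal A$ be an $A_\infty$-category whose operations
$$\mu_d:\mathcal A(L_0,L_1)\otimes\cdots\otimes\mathcal A(L_{d-1},L_d)\to\mathcal A(L_0,L_d)$$
are filtered. We assume that it is *unital*: there are cycles $e_L\in\mathcal A^{\le0}(L,L)$ of degree $0$ with $\mu_2(e_L,-)\simeq1$ and $\mu_2(-,e_L)\simeq1$.

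A *module* $M$ has filtered operations $\mu^M(a_1,\dots,a_d,m)$, and we require $\mu^M(e_L,-)$ to be a filtered homotopy equivalence. This condition passes to cones. As $\mu^M(e_L,-)$ is idempotent up to filtered homotopy, the condition implies $\mu^M(e_L,-)\simeq1$.

The shift of a module is given by $(\Sigma^rM)^{\le s}=M^{\le s-r}$. We assume that the Yoneda modules $\mathcal Y(L)=\mathcal A(-,L)$ are closed under shifts and translations, and we often write $L$ for $\mathcal Y(L)$.

The pre-morphisms whose components all have level $r$ form a complex $\mathcal M^{\le r}(M,M')$. The union of these complexes over $r$ defines a dg category $\mathcal M=\mathcal M(\mathcal A)$. Put
$$\hom^r(M,M')=H^0\mathcal M^{\le r}(M,M').$$
For $r\ge0$ the identity map gives $\eta_r\in\hom^0(\Sigma^rM,M)$. A module is *$r$-acyclic* if its identity vanishes in $\hom^r$. An *$r$-isomorphism* is an element of $\hom^0$ whose cone is $r$-acyclic.

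Recall from [BCZ, §2.3] that a TPC is a category $\mathcal C$ enriched in persistence modules, with shift functors, subject to three axioms:

- the level $0$ category $\mathcal C_0$ is triangulated;
- the shifts are exact on $\mathcal C_0$;
- each $\eta_r$ is an $r$-isomorphism.

The morphisms of $\mathcal C_\infty$ are $\varinjlim_r\hom^r$. A TPC equivalence is a pair of functors that preserve levels, commute with shifts, are exact at level $0$, and are mutually inverse up to natural isomorphisms of level $0$.

Every morphism in $\mathcal M$ becomes filtered after a shift of its source. Hence $H^0\mathcal M$ is triangulated by the filtered cone triangles. Let $\mathcal C(\mathcal A)$ have the morphisms $\hom^r$, and as objects the modules in the strictly full triangulated subcategory of $H^0\mathcal M$ generated by the Yoneda modules.

These objects are closed under shifts, translations and filtered cones, so $\mathcal C(\mathcal A)_0$ is triangulated [BK]. Shifts commute with cones. The cone of $\eta_r$ is contracted by the identity map $M\to\Sigma^rM$, which has level $r$. Thus **$\mathcal C(\mathcal A)$ is a TPC**.

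**Lemma 2.1.** (a) *A closed filtered morphism whose linear components are filtered homotopy equivalences is invertible at level $0$.*

(b) *The map $\lambda:M(L)\to\mathcal M(\mathcal Y(L),M)$ given by $\lambda(m)(a_1,\dots,a_d)=\mu^M(a_1,\dots,a_d,m)$ is a filtered homotopy equivalence.*

*Proof.* Both parts concern a complex of sequences $(t_d)_{d\ge0}$, where $d$ is the number of arguments from $\mathcal A$. Suppose that $h$ is filtered and $\partial h+h\partial=1+Q$, where $(Qt)_d$ depends only on the $t_j$ with $j<d$. Then $1+Q$ is a chain map with filtered inverse $\sum_jQ^j$. So $(1+Q)^{-1}h$ is a filtered contraction.

(a) Let $C$ be the cone. Filtered contractions of the complexes $C(L)$ form a pre-morphism $s$, and $\partial s$ has linear component $1$. Apply the observation to $\mathcal M^{\le0}(C,C)$ with $h(t)=s\circ t$.

(b) The cone of $\lambda$ consists of sequences $t(a_1,\dots,a_d)$, $d\ge0$, where $a_d$ has target $L$ and $t(\,)\in M(L)$. Its differential is
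$$(\partial t)(a_1,\dots,a_d)=\sum_{i=0}^d\mu^M\big(a_1,\dots,a_i,t(a_{i+1},\dots,a_d)\big)+\sum t(\dots,\mu(\dots),\dots).$$
Put $(h_0t)(a_1,\dots,a_d)=t(a_1,\dots,a_d,e_L)$. Then $(\partial h_0+h_0\partial)t$ takes the value
$$\mu^M(a_1,\dots,a_d,e_L,t(\,))+\sum_{i<d}t\big(a_1,\dots,a_i,\mu(a_{i+1},\dots,a_d,e_L)\big).$$
Modulo terms involving $t_j$ with $j<d$, this is $t(a_1,\dots,a_{d-1},\mu_2(a_d,e_L))$ for $d\ge1$, and $\mu^M(e_L,t(\,))$ for $d=0$. Let $h_1$ apply the homotopy $\mu_2(-,e_L)\simeq1$ to the last argument when $d\ge1$, and the homotopy $\mu^M(e_L,-)\simeq1$ when $d=0$. The observation applies to $h=h_0+h_1$. ∎

A *twisted complex* $Z$ is a list of objects $G_1,\dots,G_m$, called its factors, with a strictly triangular Maurer–Cartan element $c$ of filtration $\le0$. It defines a module with $Z(N)=\bigoplus_i\mathcal A(N,G_i)$ and differential $x\mapsto\sum\mu(x,c,\dots,c)$. Twisted complexes form a filtered $A_\infty$-category, whose operations $\mu^{Tw}$ are obtained by inserting $c$'s [Se, §3].

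The Yoneda functor from this category to $\mathcal M$ preserves cones. By Lemma 2.1(b) and the five lemma, it induces isomorphisms on the cohomology of morphism complexes at every level. We therefore regard twisted complexes as modules. The cone of a level $0$ morphism between two of them is again one.

**Corollary 2.2.** *Forgetting filtrations is an exact equivalence from $\mathcal C(\mathcal A)_\infty$ to the derived category of $\mathcal A$.*

*Proof.* The functor is exact. It is fully faithful on Yoneda modules, by Lemma 2.1(b) and its unfiltered version, and these modules generate both sides. ∎

### 2.2. Restriction to a subcategory

**Proposition 2.3.** *Let $\mathcal A\subset\mathcal A'$ be a full subcategory. Suppose that every object of $\mathcal A'$ is isomorphic in $H^0(\mathcal A'^{\,\le0})$ to an object of $\mathcal A$. Then restriction is a TPC equivalence $\mathcal C(\mathcal A')\to\mathcal C(\mathcal A)$.*

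*Proof.* For an $\mathcal A$-module $M$, put
$$(RM)(L)=\mathcal M(\mathcal A)\big(\operatorname{res}\mathcal Y(L),M\big),\qquad L\in\mathcal A'.$$
The category $\mathcal A'$ acts by precomposition, through the Yoneda functor. By Lemma 2.1(a), $\mathcal Y(e_L)$ is invertible at level $0$, so $RM$ is a module in our sense. Both $R$ and $\operatorname{res}$ are filtered dg functors commuting with shifts, translations and cones.

For an $\mathcal A'$-module $M$, define $\lambda:M\to R\operatorname{res}M$ by
$$\lambda(a_1,\dots,a_d,m)(b_1,\dots,b_l)=\mu^M(b_1,\dots,b_l,a_1,\dots,a_d,m),\qquad d\ge0,\ l\ge1.$$
The module equations say that $\lambda$ is closed. Let $t:M\to M'$ be closed, and replace $\mu^M$ by $t$ in this formula. The result is a pre-morphism of the same level as $t$, with boundary $\lambda\circ t+R(\operatorname{res}t)\circ\lambda$. So $\lambda$ is natural on each $\hom^r$.

At objects of $\mathcal A$, the linear component of $\lambda$ is a filtered homotopy equivalence by Lemma 2.1(b). A level $0$ isomorphism of objects acts on both modules by filtered homotopy equivalences, and these commute with $\lambda$ up to filtered homotopy. So the same holds at every object of $\mathcal A'$. By Lemma 2.1(a), $\lambda$ is invertible at level $0$.

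The case $\mathcal A'=\mathcal A$ gives $M\cong\operatorname{res}RM$ in the same way. Finally, both functors send Yoneda modules to Yoneda modules, up to level $0$ isomorphism. Hence they preserve the categories $\mathcal C$. ∎

### 2.3. Fragmentation pseudo-metrics

We work in $\mathcal C=\mathcal C(\mathcal A)$. An *inverse at level $r$* of $\phi\in\hom^0(A,B)$ is an element $\psi\in\hom^r(B,A)$ such that both composites equal the identity in $\hom^r$.

**Lemma 2.4.** (a) *An $r$-isomorphism has an inverse at level $r$.*

(b) *A morphism with an inverse at level $r$ is a $2r$-isomorphism.*

(c) *The composite of an $r$-isomorphism and an $s$-isomorphism is an $(r+s)$-isomorphism.*

*Proof.* For (a), write a level $r$ contraction of the cone as a $2\times2$ matrix. Its entry $B\to A$ is the inverse, and its diagonal entries are the two homotopies.

Next, let $C'\xrightarrow{i}C\xrightarrow{p}C''$ be part of an exact triangle in $\mathcal C_0$, with $p=0$ at level $r$ and $i=0$ at level $s$. By exactness of $\hom^r(C,-)$, the identity of $C$ factors through $i$ at level $r$. So $C$ is $(r+s)$-acyclic.

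For (b), apply this to $B\to\operatorname{Cone}\phi\to TA$, where both maps vanish at level $r$. For (c), apply it to the triangle of cones given by the octahedral axiom. ∎

Consider an exact triangle $A\to B\to C\to TA$ in $\mathcal C_\infty$. Its persistence weight [BCZ, §2.4.1] is the infimum of those $r$ for which it is induced by some $u\in\hom^0(\Sigma^kA,B)$ and an $r$-isomorphism $\operatorname{Cone}u\to\Sigma^{-t}C$, with $k\ge0$ and $0\le t\le r$.

The distance $D^{\mathcal F}$ of [BCZ, §2.4.3] minimizes the total weight of a cone decomposition, allowing all shifts of its two arguments. Since $\mathcal F$ is shift-invariant, the shifts $k$ and $t$ can be absorbed into the objects of the decomposition. The definition then reads as follows.

A *step* $Y\rightsquigarrow Y'$ with *factor* $A$ and *weight* $r$ is a morphism $u\in\hom^0(A,Y)$ together with an $r$-isomorphism $\operatorname{Cone}u\to Y'$. A *chain* is a sequence of steps, and its weight is the sum of their weights. Consider the chains from $0$ to a shift of $M$ in which one factor is a shift of $T^{-1}M'$ and all others lie in $\mathcal F\cup\{0\}$. Let $\rho(M,M')$ be the infimum of their weights. Then
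$$D^{\mathcal F}(M,M')=\max\{\rho(M,M'),\rho(M',M)\}.$$

**Lemma 2.5.** *Let $Y\rightsquigarrow Y'$ be a step with factor $A$ and weight $r$. Suppose that a chain from $0$ to $A$ has factors $B_1,\dots,B_m$ and weight $s$. Then there is a chain from $Y$ to $Y'$ with factors $TB_1,\dots,TB_m,0$ and weight $r+s$.*

*Proof.* The given chain provides maps $A_{j-1}\to C_j\xrightarrow{\phi_j}A_j$, where $C_j=\operatorname{Cone}(B_j\to A_{j-1})$, $A_0=0$ and $A_m=A$. All these objects map to $Y$ through $u:A\to Y$. Let $W_j$ and $W'_j$ be the cones of $A_j\to Y$ and $C_j\to Y$. The octahedral axiom gives exact triangles
$$TB_j\to W_{j-1}\to W'_j,\qquad W_j'\to W_j\to T\operatorname{Cone}\phi_j.$$
They form a step $W_{j-1}\rightsquigarrow W_j$ with the weight of the $j$-th given step. We have $W_0=Y$ and $W_m=\operatorname{Cone}u$. A last step, with factor $0$ and weight $r$, reaches $Y'$. ∎

**Corollary 2.6.** *$D^{\mathcal F}$ is a pseudo-metric. It is finite if $\mathcal F$ generates $\mathcal C_\infty$.*

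*Proof.* A single step shows that $\rho(M,M)=0$. For the triangle inequality, take chains for $\rho(M,M')$ and $\rho(M',M'')$. Apply $T^{-1}$ and a suitable shift to the second, and insert it into the distinguished step of the first by Lemma 2.5.

Now consider the objects reached from $0$ by chains with factors in $\mathcal F\cup\{0\}$. This class contains $\mathcal F$ and is closed under shifts and translations. It is closed under cones by Lemma 2.5. It is also closed under isomorphism in $\mathcal C_\infty$: after a shift of its source, such an isomorphism is an $r$-isomorphism for some $r$, by Lemma 2.4(b).

If $\mathcal F$ generates, the class therefore contains every object. Take the chain $0\rightsquigarrow M'\rightsquigarrow M$ whose second step is the cone of the projection $M'\oplus T^{-1}M\to M'$. Lemma 2.5, applied to that step, gives $\rho(M,M')<\infty$. ∎

**Lemma 2.7.** *Let $L$, $L'$ and the members of $\mathcal F$ be objects of $\mathcal A$, and suppose that $D^{\mathcal F}(L,L')<r$. Then there is a twisted complex $Z$, with one factor a shift of $L'$ and all others in $\mathcal F$, and a morphism $a\in\hom^0(L,Z)$ with an inverse $b$ at level $2r$.*

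*Proof.* Take a chain $0=Y_0\rightsquigarrow\cdots\rightsquigarrow Y_m=L$ of weight less than $r$, with morphisms $u_j:A_j\to Y_{j-1}$ and weights $r_j$. We construct inductively twisted complexes $Z_j$ and $2(r_1+\dots+r_j)$-isomorphisms $f_j:Y_j\to Z_j$. The factors of $Z_j$ are shifts of the nonzero objects among $TA_1,\dots,TA_j$.

The cone $Z'$ of $f_{j-1}u_j$ is a twisted complex. The octahedral axiom gives $g:\operatorname{Cone}u_j\to Z'$ with the same cone as $f_{j-1}$. By Lemma 2.4(a), the $r_j$-isomorphism of the step has an inverse, which we view as $\psi\in\hom^0(\Sigma^{r_j}Y_j,\operatorname{Cone}u_j)$. By Lemma 2.4(b), $\psi$ is a $2r_j$-isomorphism.

Set $Z_j=\Sigma^{-r_j}Z'$ and $f_j=\Sigma^{-r_j}(g\psi)$. Lemma 2.4(c) completes the induction. Finally, put $a=f_m$ and use Lemma 2.4(a). ∎

## 3. Filtered Fukaya categories as limits

### 3.1. Input from Floer theory

Let $(\bar L_i)_{i\in I}$ be a finite list of closed connected exact Lagrangians, any two of which are equal or transverse. An object is an index $i$ with a marking of $\bar L_i$. All auxiliary data depend only on the indices. Hamiltonians have compact support, and almost complex structures are of contact type at infinity.

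We write $(K,J)$ for consistent perturbation data in the sense of [Se, (9i)], including the Floer data $(H_{ij},J_{ij})$. Thus $K$ assigns a Hamiltonian-valued $1$-form to each labelled punctured disc.

We follow the conventions of [BCZ]. On an end with coordinate $s+it$ labelled by $(L,L')$, the side $t=0$ lies on $L$ and the side $t=1$ on $L'$. Inputs are at $s=-\infty$ and the output is at $s=+\infty$. A constant chord $x$ of an autonomous Hamiltonian $H$ has action $H(x)+h_{L'}(x)-h_L(x)$.

The following facts are in [Se, §§8–9 and (10a)].

**(F1)** For fixed strip-like ends, the consistent forms $K$ make up a vector space. Consistent data are built by induction on the number of punctures. Data given on disjoint sublists, strip-like ends included, extend to the whole list. Regularity holds for generic $J_{ij}$ and generic variations of $(K,J)$ on the thick parts of the discs. Regular data define a cohomologically unital $A_\infty$-category.

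**(F2)** Let $u:S\to X$ solve Floer's equation. The total action of its inputs minus the action of its output differs from its energy $E(u)\ge0$ by at most $\int_S\max_X|R_K|$. The curvature $R_K=dK\pm\frac12\{K,K\}$ vanishes on the thin parts. For a fixed number of punctures, the thick parts form a compact family.

**(F3)** Any two choices of regular data are related by a quasi-isomorphism that is the identity on objects and induces the continuation isomorphisms. Two copies of one marked Lagrangian are isomorphic in $H^0$, and conjugation by this isomorphism is the continuation map.

### 3.2. Passing to the limit

**Definition 3.1.** A *vanishing sequence* is a sequence of regular data $(K_k,J)$, with fixed strip-like ends, such that:

- $K_k\to0$ inside a finite-dimensional vector space;
- $H^k_{ij}=0$ if $\bar L_i\ne\bar L_j$;
- $H^k_{ij}=t^k_{ij}f_{ij}$ with $t^k_{ij}>0$ if $\bar L_i=\bar L_j$, where $f_{ij}$ is a Morse function on $\bar L_i$, pulled back to a Weinstein neighbourhood and cut off.

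**Lemma 3.2.** *Vanishing sequences on two disjoint, possibly empty, sublists of $I$ extend to a vanishing sequence on $I$.*

*Proof.* Call a tuple of indices *old* if it lies in one of the two sublists. On old tuples, write $K_k=\sum_\alpha t_k^\alpha K^\alpha$, a finite sum with $t_k^\alpha\to0$. Extend each $K^\alpha$ by (F1), with zero Floer Hamiltonians on the new pairs.

Choose a consistent $K'$ that vanishes on old tuples and whose Floer Hamiltonians on the new pairs are $0$ or $f_{ij}$, as in the definition. Extend $J$, and put
$$K_k=\sum_\alpha t^\alpha_kK^\alpha+\frac1kK'.$$
For each $k$, generic choices of the new $J_{ij}$ and of $(K',J)$ on the new tuples make these data regular. By Baire's theorem, one choice works for all $k$. ∎

Let $\mathcal A_k$ be the category defined by $(K_k,J)$. For large $k$ its generators do not depend on $k$: they are the intersection points, or the critical points of the Morse functions. The action $\mathbf a_k(x)$ of a generator of $\mathcal A_k(L,L')$ converges to
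$$\mathbf a(x)=h_{L'}(x)-h_L(x).$$

For each $d$, the operation $\mu_d$ of $\mathcal A_k$ is a finite array of elements of $\mathbb Z_2$. Pass to a diagonal subsequence along which every $\mu_d$ is eventually constant, and so are the identifications of the cohomology with $HF$. The eventual values define an $A_\infty$-category $\mathcal A$, because each $A_\infty$-relation involves only finitely many operations.

We filter $\mathcal A$ by $\mathbf a$ and call it a *model*. If $\bar L=\bar L'$, all generators of $\mathcal A(L,L')$ have the same action. In particular, $\mathcal A(L,L)$ is concentrated at level $0$. The restriction of a model to a sublist is a model, and passing to a further subsequence does not change a model.

**Proposition 3.3.** *A model is filtered and unital. Without its filtration, it is quasi-isomorphic to Seidel's Fukaya category.*

*Proof.* By (F2), the curvature integrals of $K_k$ on discs with $d$ inputs are bounded by numbers $\nu_{d,k}$ that tend to $0$ as $k\to\infty$. Suppose that $y$ occurs in $\mu_d(x_1,\dots,x_d)$ in $\mathcal A$. Then it does so in $\mathcal A_k$ for all large $k$. Hence there are Floer polygons $u_k$ with
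$$\sum_i\mathbf a_k(x_i)-\mathbf a_k(y)\ \ge\ E(u_k)-\nu_{d,k}. \tag{1}$$
Letting $k\to\infty$ gives $\mathbf a(y)\le\sum_i\mathbf a(x_i)$. So $\mathcal A$ is filtered.

The unit of $L$ in $\mathcal A_k$ is represented by a cycle $e_k$ counting solutions on a once-punctured disc. On that disc we use $t^k_{ii}$ times a fixed form. If $\bar L=\bar L'$, every homotopy on $\mathcal A(L,L')$ is filtered, so assume that $\bar L\ne\bar L'$.

Recall the usual homotopy from $\mu_2(e_k,-)$ to the identity. One glues the once-punctured disc into an input of the disc with three punctures. One then deforms the resulting data on the strip to $(0,J_{ij})$, scaling the form linearly to zero.

In this family the curvature vanishes on the neck. Elsewhere it is built from forms that tend to $0$, and from a generic perturbation that we may take as small as we like. By (F2), the homotopy raises $\mathbf a_k$ by an amount that tends to $0$.

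The cycles $e_k$ and these homotopies range over finite sets, so they are constant along a subsequence. Their eventual values give $\mu_2(e_L,-)\simeq1$ in $\mathcal A$. The same argument treats $\mu_2(-,e_L)$.

Finally, fix a Fukaya category $\mathcal B$, keeping one marking for each index. By (F3) there are quasi-isomorphisms $F_k:\mathcal B\to\mathcal A_k$. Each component of $F_k$ ranges over a finite set, so a subsequence converges to an $A_\infty$-functor $\mathcal B\to\mathcal A$. This functor is a quasi-isomorphism, since that condition involves only $\mu_1$ and the linear component. ∎

### 3.3. The cost of a corner

Take a list without repetitions, two members $\bar N$ and $\bar L$, and an angle $0<\theta<\pi$. Suppose we are given finitely many disjoint symplectic balls of radius $R$. Assume that in each of them $\bar N=e^{-i\theta}\mathbb R^n$ and $\bar L=\mathbb R^n$.

Call a tuple of labels *special* if $\bar N$ and $\bar L$ each occur in it at most once, and all its other entries miss the balls. We regard the centres of the balls as generators of $\mathcal A(N,L)$.

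**Lemma 3.4.** *There is a model with the following property. Suppose that $y$ occurs in $\mu_d(x_1,\dots,x_d)$ for a special tuple. Then $\sum_i\mathbf a(x_i)-\mathbf a(y)$ is at least $\theta R^2/2$ if some $x_i$ is a centre, and at least $(\pi-\theta)R^2/2$ if $y$ is a centre.*

*Proof.* On special tuples we require $K_k=0$ and $J=i$ over the balls. Sub-tuples of special tuples are special, and the Hamiltonians $f_{jj}$ that occur can be supported off the balls. So the inductive construction of consistent data is unaffected.

The transversality argument is also unaffected. It only needs each solution to leave the balls somewhere in the region where the data are varied. For $d\ge2$, one boundary component has a label that misses the balls, and this component meets the thick part. For $d=1$, a strip contained in a ball has both ends at the centre, so it has zero energy and is not counted.

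By (1), it remains to bound $E(u)$ for a nonconstant polygon $u$ with a corner at a centre. Inside that ball $u$ is holomorphic. Let $A(\varrho)$ be its area in $B(\varrho)$, and let $\ell(\varrho)$ be the length of its intersection with $\partial B(\varrho)$.

The form $\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ vanishes on both Lagrangian planes. Stokes' theorem and the coarea formula therefore give
$$A(\varrho)\le\tfrac\varrho2\,\ell(\varrho)\le\tfrac\varrho2\,A'(\varrho)$$
for almost every $\varrho$. Hence $A(\varrho)/\varrho^2$ is nondecreasing.

On the end at the corner, put $\zeta=s+it$. The function $e^{i\theta}e^{-\theta\zeta}u$ is real on both sides of the strip. Schwarz reflection gives
$$u=e^{-i\theta}\sum_{m\in\mathbb Z}v_m\,e^{(\theta+m\pi)\zeta},\qquad v_m\in\mathbb R^n.$$
The $v_m$ do not all vanish, as $u$ is nonconstant. Since $u\to0$, the leading exponent $\alpha$ satisfies $\alpha\ge\theta$ at an input, and $\alpha\le\theta-\pi$ at the output.

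The end alone contributes area $\frac{|\alpha|}2\varrho^2(1+o(1))$ as $\varrho\to0$. Thus $E(u)\ge A(R)\ge|\alpha|R^2/2$. ∎

## 4. Proofs of the main statements

### 4.1. Proof of Theorem 1.1

By Lemma 3.2 there is a model $\mathcal A$ for the list $\bar{\mathcal X}$. Put $\mathcal C\mathcal Fuk(\mathcal X)=\mathcal C(\mathcal A)$. This is a TPC by Proposition 3.3 and §2.1.

Let $\mathcal A^0$ and $\mathcal A^1$ be two models. By Lemma 3.2, their vanishing sequences extend to the list consisting of two copies of $\bar{\mathcal X}$. A subsequence gives a model $\mathcal A'$ containing both as full subcategories.

By (F3), the two copies of each $L$ are isomorphic in $H^0\mathcal A'$. All morphism complexes between these copies are concentrated at level $0$, so they are isomorphic at level $0$. Proposition 2.3 now gives TPC equivalences
$$\mathcal C(\mathcal A^0)\ \longleftarrow\ \mathcal C(\mathcal A')\ \longrightarrow\ \mathcal C(\mathcal A^1).$$
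The resulting equivalence preserves each Yoneda module up to level $0$ isomorphism. By (F3), it acts on their morphisms by the continuation maps.

Point (1) follows from this and Lemma 2.1(b). Indeed, $\mathcal A(L,L')$ is the Floer complex with zero Hamiltonian if $\bar L\neq\bar L'$. Otherwise it is a Floer complex placed at the single level $h_{L'}-h_L$.

Point (2) follows from Corollary 2.2 and Proposition 3.3.

For (3), extend $\mathcal A$ to a model for $\bar{\mathcal X}\cup\{\bar N\}$ by Lemma 3.2. By hypothesis, and by (2) for the larger family, $\mathcal Y(N)$ lies in the triangulated envelope of $\mathcal X$ at level $\infty$. Restriction is exact, so $\operatorname{res}\mathcal Y(N)$ is itself an object of $\mathcal C(\mathcal A)$. ∎

### 4.2. Proof of Theorem 1.2

The equivalences above carry chains to chains of the same weight, so $D^{\mathcal F}$ is independent of the model. Corollary 2.6 shows that it is a pseudo-metric. Together with Theorem 1.1(2), it also proves point (4).

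**Point (1).** We use two standard facts (see [KS]). The classes $o_{L,L'}$ and $o_{L',L}$ are mutually inverse, and duality gives $\sigma(o_{L',L})=-\sigma(pt_{L,L'})$.

Represent these two classes by cycles $a$ and $b$ of least action. Their actions add up to $s=\sigma(L,L')$. The complexes $\mathcal A(L,L)$ and $\mathcal A(L',L')$ are concentrated at level $0$. Hence $s\ge0$, and both products of $a$ and $b$ are cohomologous to the units at level $s$.

By Lemma 2.4(b), $a$ is a $2s$-isomorphism from a shift of $L$ to $L'$. This is a chain with one step, so $\rho(L',L)\le2s$. The same argument applies with $L$ and $L'$ exchanged.

**Point (2).** Let $D^{\mathcal F}(L,L')<r$. Take a ball of radius $R$ as in the definition of $\delta$, with centre $p$. We test $L$ against a small rotation of itself.

Choose a compactly supported function $H$ equal to $-|z|^2/2$ on the ball, such that $H|_{\bar L}$ is Morse with unique global maximum $p$. Let $\bar N$ be the image of $\bar L$ under the flow of $H$ that rotates the ball by $e^{-i\tau}$, where $\tau>0$ is small. Then $\bar N$ is transverse to every member of $\bar{\mathcal X}$.

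The generators of $CF(N,L)$ are the critical points of a Morse function $g=\tau H|_{\bar L}+O(\tau^2)$, and their actions are the critical values. The sign can be checked in the ball, where $\bar N$ is the graph of the differential of $\frac12\tan\tau\,|x|^2$ for the primitive $-y\,dx$. Normalize $h_N$ so that $\mathbf a(p)=0$. All other generators then have negative action.

By Floer's theorem for $C^2$-small graphs [Fl], the persistence module $HF(N,L)$ is the sublevel homology of $g$. The fundamental class appears only at the maximum of $g$. So $p$ occurs in every cycle representing it. Fix such a cycle $v$; it has level $0$.

Take a model for $\bar{\mathcal X}\cup\{\bar N\}$ as in Lemma 3.4, with $\theta=\tau$. Apply Lemma 2.7 to its restriction to $\mathcal X$, and represent $a$ and $b$ by morphisms of twisted complexes. The cycle
$$\mu_2^{Tw}\big(\mu_2^{Tw}(v,a),\,b\big)\in\mathcal A(N,L)$$
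is cohomologous to $v$, so $p$ occurs in it.

This cycle is a sum of terms $\mu_d(x,c,\dots,c,x')$, where $x$ and the $c$'s have level $0$ and $x'$ has level $2r$. The labels are $(N,G,\dots,G',L)$, with the middle entries among the factors of $Z$. These factors miss the ball, so the tuple is special. Lemma 3.4 gives
$$2r\ge(\pi-\tau)R^2/2.$$
Letting $\tau\to0$, we obtain $r\ge\pi R^2/4$.

**Point (3).** We may assume that $\bar N\ne\bar L$ and $\bar N\cap\bar L'\ne\emptyset$. Choose $r$, and balls as in the definition of $\delta^\cap$, with $D^{\mathcal F}(L,L')<r<\pi R^2/8$. The balls miss $|\mathcal F|$, so neither $N$ nor $L'$ belongs to $\mathcal F$.

Take a model as in Lemma 3.4 for the pair $(\bar N,\bar L')$, with $\theta=\pi/2$. Evaluating the morphisms of Lemma 2.7 at $N$ gives chain maps
$$Z(N)\xrightarrow{\,b\,}\mathcal A(N,L)\xrightarrow{\,a\,}Z(N),\qquad ab=1+\partial h+h\partial,$$
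where $h$ has level $2r$.

Let $V\subset Z(N)$ be the summand spanned by $\bar N\cap\bar L'$, with inclusion $\iota$ and projection $\operatorname{pr}$. Every tuple occurring in the differential of $Z(N)$ is special, and every generator of $V$ is a centre. By Lemma 3.4, both $\partial\iota$ and $\operatorname{pr}\partial$ lower action by at least $\pi R^2/4>2r$.

Therefore $\operatorname{pr}ab\,\iota$ is the identity plus a map that strictly lowers action, and so it is invertible. It factors through $\mathcal A(N,L)$. Hence
$$\#(\bar L'\cap\bar N)=\dim V\le\dim\mathcal A(N,L)=\#(\bar L\cap\bar N).$$

**Non-degeneracy.** Suppose that $\bar L\ne\bar L'$. Since $\mathcal F$ and $\mathcal F'$ are disjoint, we may assume that $L\notin\mathcal F$. By transversality, $\bar L$ meets $\bar L'\cup|\mathcal F|$ in a finite set. Thus $\delta(L;\bar L'\cup|\mathcal F|)>0$, and point (2) gives $D^{\mathcal F}(L,L')>0$. ∎
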